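\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\Herm}{{\mathbf H}_d}
\newcommand{\Rk}[1]{{\mathbf H}_{d,#1}}
\newcommand{\Pj}[1]{{\mathbf P}_{d,#1}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\baselineskip 18pt
\title[Almost Everywhere Phase Retrieval from One Relation]{Almost Everywhere Generalized Phase Retrieval from One Polynomial Relation}
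\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized phase retrieval asks whether the numbers $\vx^*A_1\vx,\dots,\vx^*A_N\vx$ determine $\vx\in\F^d$ up to a unimodular factor, where the $A_j$ are Hermitian and $\F=\R$ or $\C$. Huang, Rong, Wang and Xu showed that generic matrices of prescribed ranks, or generic orthogonal projections of prescribed ranks, determine almost every $\vx$ once $N\geq d+1$ for $\F=\R$ and $N\geq 2d$ for $\F=\C$. We give a short, elementary proof that treats all these cases together and uses no dimension theory. Counting monomials produces a polynomial relation among the measurements. For a relation of least degree, a signal is determined wherever one partial derivative is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Setup}
In optics, crystallography and quantum tomography, a detector often records only quadratic functions of a signal. To model this, let $\F=\R$ or $\C$ and let $\Herm(\F)$ be the real vector space of Hermitian matrices in $\F^{d\times d}$. A tuple $\A=(A_j)_{j=1}^N\in\Herm^N(\F)$ defines the measurement map
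\[
   \MM_\A(\vx)=(\vx^*A_1\vx,\dots,\vx^*A_N\vx)\in\R^N,\qquad \vx\in\F^d.
\]
The choice $A_j=\vu_j\vu_j^*$ gives standard phase retrieval, and orthogonal projections give fusion frame phase retrieval. We write $\vx\sim\vy$ if $\vy=c\vx$ with $c\in\F$ and $|c|=1$, or equivalently if $\vx\vx^*=\vy\vy^*$. Equivalent vectors have the same measurements. Throughout we take $d\geq2$, since for $d=1$ any single nonzero measurement suffices.

\begin{defi}
We say that $\A$ {\em determines} $\vx$ if $\MM_\A(\vy)=\MM_\A(\vx)$ implies $\vy\sim\vx$. If $\A$ determines Lebesgue almost every $\vx\in\F^d$, it has the {\em almost everywhere phase retrieval property}, or is {\em PR-ae}.
\end{defi}

For $1\le r\le d$, let $\Rk{r}\subset\Herm(\F)$ be the set of matrices of rank $r$, and let $\Pj{r}\subset\Rk{r}$ be the set of orthogonal projections of rank $r$. A property holds for a {\em generic} point of a set $V$ if it holds on a nonempty Zariski open subset, that is, wherever some real polynomial $\Delta$, not identically zero on $V$, is nonzero. Our subject is the following question:
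\begin{itemize}
\item {\em Why is a generic tuple from these sets PR-ae as soon as $N$ exceeds the number of real parameters in the signal?}
\end{itemize}

\subsection{Related Work}
For rank one measurements, the sufficiency of $d+1$ real or $2d$ complex generic vectors goes back to Balan, Casazza and Edidin \cite{BCE06}. These numbers cannot be lowered; see \cite{FMNW14} for $\R^d$ and the recent paper of Xu \cite{Xu26} for $\C^d$. Kir\'aly and Ehler \cite{KE14} studied higher ranks by complexifying the problem and using unramified maps.

The theorems proved below are the main results of Huang, Rong, Wang and Xu \cite{HRWX21}. Their proof computes the dimension of a linear section of a complex determinantal variety, using the admissible varieties of \cite{WX19} and an intersection theorem of \cite{RWX21}. It then bounds the dimension of the real points, with separate arguments for $\R^d$ and $\C^d$.

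Several general theorems also show that one more measurement than the dimension is enough. They rest on Noether normalization \cite{BGMV23} or on the dimension theory of semialgebraic sets \cite{DG25}. The shortest argument we know is that of Gesmundo, Grosdos and Uschmajew \cite{GGU25}, who identify any given point of any variety. They cut the variety by one measurement at a time, decompose each section into irreducible components, and use the fact that a proper subvariety of an irreducible variety has smaller dimension. Their good set of measurements depends on the point. To deduce the theorems below, one must still exchange the quantifiers over $\A$ and $\vx$, and use a constructibility theorem to keep a Zariski open set of tuples.

\subsection{Our Contribution}
We give a new proof of the following two theorems.

\begin{theo}\label{th:real}
Let $\F=\R$ and $N\geq d+1$. For $j=1,\dots,N$ let $1\le r_j\le d$ and let $V_j$ be $\Rk{r_j}$ or $\Pj{r_j}$, with $\Pj{d}=\{I\}$ chosen at most once. Then a generic $\A\in V_1\times\dots\times V_N$ is PR-ae in $\R^d$. Moreover, a tuple drawn from any absolutely continuous distribution on $\Herm^N(\R)$ is almost surely PR-ae.
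\end{theo}

\begin{theo}\label{th:complex}
Let $\F=\C$ and $N\geq 2d$. For $j=1,\dots,N$ let $1\le r_j\le d$ and let $V_j$ be $\Rk{r_j}$ or $\Pj{r_j}$, with $\Pj{d}=\{I\}$ chosen at most once. Then a generic $\A\in V_1\times\dots\times V_N$ is PR-ae in $\C^d$. Moreover, a tuple drawn from any absolutely continuous distribution on $\Herm^N(\C)$ is almost surely PR-ae.
\end{theo}

The clause about $\{I\}$ does not appear in \cite[Theorems 1.1 and 1.2]{HRWX21}, but some such clause is needed, because $(I,\dots,I)$ measures only $\|\vx\|$. It says merely that repeated copies of $I$ count as one measurement. Theorem \ref{th:identity} shows that, with this way of counting, we cover every case in which the original statements are true.

The proof needs only linear algebra and the fact that a nonzero real polynomial is nonzero almost everywhere. It uses no dimension of varieties, decomposition into components, elimination theory or complexification. It produces a single polynomial in $(\A,\vx)$ whose nonvanishing guarantees recovery, so genericity in $\A$ and in $\vx$ are obtained together.

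The main idea is adapted from Kronecker's classical device of differentiating an eliminant with respect to the coefficients of a generic linear form \cite{Kr1882}; see \cite{GLS01} for a modern account. We replace the eliminant by a relation of least degree, and the derivative in the coefficients by a difference quotient. The latter change lets the argument run inside the curved sets $V_j$. The hypothesis that $V_j$ be irreducible and span the whole space is the one used in \cite{GGU25}, and the three lemmas of Section 2 are standard.

Section 2 fixes notation and proves these lemmas. Section 3 contains the main argument, and Section 4 deduces Theorems \ref{th:real} and \ref{th:complex}. Section 5, which is not needed for those theorems, treats repeated identities and records an inversion formula.

\section{Preliminary Results}

\subsection{Notation}
Set
\[
   n=d\quad\text{if }\F=\R,\qquad\qquad n=2d-1\quad\text{if }\F=\C.
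\]
Both theorems then assume $N>n$. Every vector is equivalent to one whose first entry is real, and such vectors form a real vector space with $n$ coordinates $\xi_1,\dots,\xi_n$.

A polynomial on a real vector space, such as $\F^d$ or $\Herm^N(\F)$, means a real polynomial in the real coordinates. For a nonempty subset $V$, let $\R[V]$ be the ring of functions on $V$ that are restrictions of polynomials. We call $V$ {\em irreducible} if $\R[V]$ has no zero divisors.

\subsection{Three Elementary Lemmas}

\begin{lem}\label{lem:relation}
Let $R$ be an integral domain and let $q_1,\dots,q_N\in R[\xi_1,\dots,\xi_n]$ have degree at most $2$. If $N>n$, then $P(q_1,\dots,q_N)=0$ for some nonzero $P\in R[t_1,\dots,t_N]$.
\end{lem}
\begin{proof}
The $m^N$ products $q_1^{\alpha_1}\cdots q_N^{\alpha_N}$ with $0\le\alpha_j<m$ have degree less than $2Nm$ in each variable, so they involve at most $(2Nm)^n$ monomials. For large $m$ we have $m^N>(2Nm)^n$. The products are then linearly dependent over the fraction field of $R$, and we clear denominators.
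\end{proof}

\begin{lem}\label{lem:irreducible}
Every finite product $V$ of sets $\Rk{r}$ and $\Pj{r}$ is irreducible.
\end{lem}
\begin{proof}
The sets $\Rk{r}$ and $\Pj{r}$ are the images of the maps
\[
   (W,\lambda)\mapsto W\diag(\lambda)W^*\qquad\text{and}\qquad W\mapsto W(W^*W)^{-1}W^*,
\]
where $W\in\F^{d\times r}$ has rank $r$ and $\lambda\in(\R\setminus\{0\})^r$. Hence $V=\varphi(\Omega)$ for a rational map $\varphi$ defined on a nonempty open subset $\Omega$ of a real vector space. The map $f\mapsto f\circ\varphi$ embeds $\R[V]$ in a field of rational functions.
\end{proof}

\begin{lem}\label{lem:span}
Each of the sets $\Rk{r}$ and $\Pj{r}$, other than $\Pj{d}$, spans $\Herm(\F)$.
\end{lem}
\begin{proof}
The set $\Rk{d}$ is open and $\Pj{r}\subset\Rk{r}$, so it suffices to treat $\Pj{r}$ with $r<d$. The vectors in $\{0,1\}^d$ with exactly $r$ ones span $\R^d$, since their differences include all $\ve_k-\ve_l$ and their coordinate sum is nonzero. So the span of $\Pj{r}$ contains $\sum_k\lambda_k\vu_k\vu_k^*$ for every $\lambda\in\R^d$ and every orthonormal basis $(\vu_k)$. By the spectral theorem, this is all of $\Herm(\F)$.
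\end{proof}

\section{Almost Everywhere Phase Retrieval and a Relation of Least Degree}

The argument has a simple outline. The measurements satisfy a polynomial relation, and the $j$th measurement is in general a simple root of it. A simple root cannot split when $A_j$ moves. So two signals with the same measurements still have the same measurements after $A_j$ is moved, and this forces them to be equivalent.

\begin{theo}\label{th:key}
Let $N>n$ and let $V=V_1\times\dots\times V_N\subset\Herm^N(\F)$ be irreducible. Suppose that $0\notin V_1$ and that each of $V_2,\dots,V_N$ spans $\Herm(\F)$. Then there is a polynomial $D$, not identically zero on $V\times\F^d$, such that $\A\in V$ determines $\vx$ whenever $D(\A,\vx)\neq0$.
\end{theo}
\begin{proof}
{\em The relation.} For $\vx$ with real first entry, the functions $\vx^*A_j\vx$ are quadratic forms in $\xi_1,\dots,\xi_n$ with coefficients in $\R[V]$. Lemma \ref{lem:relation} gives a nonzero polynomial $P(\A,t)$ in $t=(t_1,\dots,t_N)$, with coefficients in $\R[V]$, such that
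\begin{equation}\label{eq:relation}
   P(\A,\MM_\A(\vx))=0\qquad\text{for all }\A\in V,\ \vx\in\F^d.
\end{equation}
Here the restriction on the first entry has been dropped, because $\MM_\A$ is constant on equivalence classes. Among all such $P$, take one of least total degree in $t$.

Since $A_1\neq0$, the form $\vx^*A_1\vx$ takes infinitely many values. So no nonzero polynomial in $t_1$ alone satisfies \eqref{eq:relation}, and $\partial P/\partial t_j\neq0$ for some $j\geq2$. This derivative has smaller degree than $P$. Therefore
\[
   D(\A,\vx):=\frac{\partial P}{\partial t_j}(\A,\MM_\A(\vx))
\]
is not identically zero on $V\times\F^d$.

{\em Moving one matrix.} Fix $\A,\vx,\vy$ with $D(\A,\vx)\neq0$ and $\MM_\A(\vx)=\MM_\A(\vy)=\vb$. In $P(\A,\vb)$, replace $A_j$ by a variable matrix $B\in V_j$ and $b_j$ by a variable $s$. The result has the form $\sum_k c_k(B)s^k$ with $c_k\in\R[V_j]$. Define $f,g\in\R[V_j]$ by
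\[
   f(B)=\vx^*B\vx,\qquad g(B)=\vy^*B\vy.
\]
Replacing $A_j$ by $B$ leaves the other measurements of $\vx$ and $\vy$ unchanged. So \eqref{eq:relation} gives $\sum_kc_kf^k=\sum_kc_kg^k=0$ on $V_j$. Subtracting, we get
\begin{equation}\label{eq:factor}
   (f-g)\sum_{k\geq1}c_k\,\bigl(f^{k-1}+f^{k-2}g+\dots+g^{k-1}\bigr)=0\qquad\text{in }\R[V_j].
\end{equation}
At $B=A_j$ we have $f=g=b_j$, so the second factor takes the value
\[
   \sum_{k\ge1}k\,c_k(A_j)\,b_j^{k-1}=D(\A,\vx)\neq0.
\]
The ring $\R[V_j]$ is a subring of $\R[V]$ and so has no zero divisors. Hence $f=g$, that is, $\tr\bigl(B(\vx\vx^*-\vy\vy^*)\bigr)=0$ for all $B\in V_j$. Since $V_j$ spans $\Herm(\F)$, we conclude that $\vx\vx^*=\vy\vy^*$.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[\bf Proof of Theorems \ref{th:real} and \ref{th:complex}]
Number the sets so that $\{I\}$, if it occurs, is $V_1$. By Lemmas \ref{lem:irreducible} and \ref{lem:span}, Theorem \ref{th:key} applies to $V=V_1\times\dots\times V_N$. Choose $\vx_0$ such that $\Delta(\A):=D(\A,\vx_0)$ is not identically zero on $V$. If $\A\in V$ and $\Delta(\A)\neq0$, then $D(\A,\cdot)$ is a nonzero polynomial on $\F^d$. It is nonzero almost everywhere, so $\A$ is PR-ae.

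For the random statement, take every $V_j=\Rk{d}$. The tuples in $\Herm^N(\F)$ that are not PR-ae lie in the zero set of the nonzero polynomial $\Delta(\A)\prod_j\det A_j$, which has Lebesgue measure zero.
\end{proof}

\begin{remark}
The set $\{\Delta\neq0\}$ is also large in the topological and measure-theoretic senses. With $\varphi$ as in Lemma \ref{lem:irreducible}, the rational function $\Delta\circ\varphi$ is nonzero, so it vanishes on no nonempty open subset of $\Omega$. Since $\varphi$ is continuous and onto, $\{\Delta\neq0\}$ is open and dense in $V$. As $V$ is a real analytic manifold, the complement has measure zero in $V$. In particular, the theorems remain true if the signatures of the $A_j\in\Rk{r_j}$ are prescribed, for instance if these matrices are positive semidefinite.
\end{remark}

\section{Additional Results}

We first settle the case in which $\{I\}$ is chosen repeatedly. For the negative half we use a theorem of Xu \cite[Theorem 2.6]{Xu26}: {\em if $X$ is a compact connected real analytic manifold without boundary, of dimension $m\geq1$, and $q:X\to\R^m$ is real analytic, then the points $p$ with $q^{-1}(q(p))=\{p\}$ form a null set.} The application below follows that paper.

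\begin{theo}\label{th:identity}
Let each of $V_1,\dots,V_N$ be a set $\Rk{r}$ or $\Pj{r}$, and suppose that exactly $k\geq1$ of them equal $\{I\}$. If $N-k+1>n$, then a generic $\A\in V_1\times\dots\times V_N$ is PR-ae. Otherwise no such $\A$ is PR-ae.
\end{theo}
\begin{proof}
Deleting $k-1$ copies of $I$ does not change the fibers of $\MM_\A$, so the first claim follows from Theorems \ref{th:real} and \ref{th:complex}. For the second, delete these copies, reorder, and append zero matrices to reach a tuple $(I,A_2,\dots,A_n)$. The projective space of $\F^d$ has real dimension $n-1\ge1$, and we apply Xu's theorem to
\[
   q([\vx])=\bigl(\vx^*A_j\vx/\|\vx\|^2\bigr)_{j=2}^n.
\]
For almost every $\vx$ there is a line $[\vy]\neq[\vx]$ with $q([\vy])=q([\vx])$. Scaling $\vy$ so that $\|\vy\|=\|\vx\|$ gives $\MM_\A(\vy)=\MM_\A(\vx)$.
\end{proof}

\begin{remark}
When every $V_j=\Rk{d}$, the set $V$ is open and \eqref{eq:relation} can be differentiated in $A_j$. Let $\nabla_jP$ be the gradient of $P(\A,t)$ in $A_j$ for the trace inner product. With $\vb=\MM_\A(\vx)$, the chain rule gives
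\[
   \vx\vx^*=-\frac{\nabla_jP(\A,\vb)}{(\partial P/\partial t_j)(\A,\vb)}\qquad\text{whenever }D(\A,\vx)\neq0.
\]
This is Kronecker's formula in the present setting, and \eqref{eq:factor} is its substitute when $A_j$ is constrained.
\end{remark}

\begin{remark}
Special tuples can be PR-ae with $N=n$ \cite[Theorems 1.3 and 1.4]{HRWX21}; see also \cite[Section 2.7]{KE14}. Indeed, the first column $\bar x_1\vx$ of $\vx\vx^*$ has a real first entry, so it is given by $n$ real coordinates. Each of them has the form $\vx^*A\vx$ with $A$ Hermitian, and together they determine $\vx\vx^*$ whenever $x_1\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCE06} R. Balan, P. Casazza and D. Edidin, On signal reconstruction without phase, {\em Appl. Comput. Harmon. Anal.} 20 (2006), 345--356.

\bibitem{BGMV23} P. Breiding, F. Gesmundo, M. Micha{\l}ek and N. Vannieuwenhoven, Algebraic compressed sensing, arXiv:2108.13208.

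\bibitem{DG25} N. Dym and S. J. Gortler, Low dimensional invariant embeddings for universal geometric learning, arXiv:2205.02956.

\bibitem{FMNW14} M. Fickus, D. G. Mixon, A. A. Nelson and Y. Wang, Phase retrieval from very few measurements, {\em Linear Algebra Appl.} 449 (2014), 475--499.

\bibitem{GGU25} F. Gesmundo, A. Grosdos and A. Uschmajew, Identifiability through special linear measurements, arXiv:2505.24328.

\bibitem{GLS01} M. Giusti, G. Lecerf and B. Salvy, A Gr\"obner free alternative for polynomial system solving, {\em J. Complexity} 17 (2001), 154--211.

\bibitem{HRWX21} M. Huang, Y. Rong, Y. Wang and Z. Xu, Almost everywhere generalized phase retrieval, {\em Appl. Comput. Harmon. Anal.} 50 (2021), 16--33; arXiv:1909.08874.

\bibitem{KE14} F. J. Kir\'aly and M. Ehler, The algebraic approach to phase retrieval and explicit inversion at the identifiability threshold, arXiv:1402.4053.

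\bibitem{Kr1882} L. Kronecker, Grundz\"uge einer arithmetischen Theorie der algebraischen Gr\"ossen, {\em J. Reine Angew. Math.} 92 (1882), 1--122.

\bibitem{RWX21} Y. Rong, Y. Wang and Z. Xu, Almost everywhere injectivity conditions for the matrix recovery problem, arXiv:1707.09112.

\bibitem{WX19} Y. Wang and Z. Xu, Generalized phase retrieval: measurement number, matrix recovery and beyond, arXiv:1605.08034.

\bibitem{Xu26} Z. Xu, The minimum number of measurements for almost-everywhere complex phase retrieval, arXiv:2608.15003.

\end{thebibliography}

\end{document}
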